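# A direct proof of the classification of finite groups with a weakly subnormal $p$-subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick, Tong-Viet and Tracey classified the finite groups with a weakly subnormal $p$-subgroup. They deduced this from the classification of almost simple groups in which a Sylow subgroup lies in a unique maximal subgroup. We give a direct proof that uses neither that result nor the maximal subgroup theory of any infinite family of simple groups.

## 1. Introduction

A subgroup $R$ of a finite group $G$ is *weakly subnormal* if it is subnormal in every proper subgroup containing it, but not in $G$. Let $\mathcal L$ be the list
$$\mathrm{PGL}_2(7),\quad \mathrm{PGL}_2(9),\quad M_{10},\quad \mathrm{Aut}(A_6),\quad L_2(q),\quad \mathrm{PGL}_2(q),$$
where $q>7$ is a Fermat or Mersenne prime. We prove the main theorem of [GTT], which is Theorem 2 there.

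**Theorem.** *Let $G$ be a finite group that is not $p$-solvable, with $O_p(G)=1$ and a weakly subnormal $p$-subgroup $R$. Put $E=F^*(G)$. Then $G=ER$, and one of the following holds.*

* (i) *$G$ is quasisimple, a Sylow $p$-subgroup of $G/Z(G)$ is weakly subnormal, and $(G/Z(G),p)$ is on List E below.*
* (ii) *$p=5$ and $G={}^2B_2(32).5$.*
* (iii) *$p=3$, and $G=L_2(8).3$ or $U_3(8)<G\le \mathrm{PGU}_3(8).3$.*
* (iv) *$p=2$ and $G=\mathrm{PGL}_2(q)$, where $q=9$ or $q\ge7$ is a Fermat or Mersenne prime.*
* (v) *$p=2$ and $G=L_3(4).2_3$, $M_{10}$ or $\mathrm{Aut}(A_6)$.*
* (vi) *$p=2$ and $G=L_2(s^2).2^2$ or $L_2(s^2).2_3$, where $s=9$ or $s\ge5$ is a Fermat prime.*
* (vii) *$p=2$, $G=L_2(q)$ or $\mathrm{PGL}_2(q)$ with $q\equiv-1\pmod 8$ prime, and $|R|\ge8$.*
* (viii) *$p=2$ and $G=L_3(3).2$.*
* (ix) *$p=2$, $\Phi(G)=1$, $E$ is a minimal normal subgroup with more than one simple factor, and $N_G(S)/C_G(S)\in\mathcal L$ for each factor $S$.*
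* (x) *$p=2$, $E$ is a central product of one or more copies of $3\cdot A_6$, $|Z(E)|=3$, and $N_G(S)/C_G(S)=M_{10}$ for each component $S$.*

*In particular, $E$ is quasisimple unless (ix) or (x) holds.*

**List E.**

* (E1) $L_2(q)$, $U_3(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$, with $p\mid q$.
* (E2) $(U_3(8),3)$, and $(L_2(q),2)$ with $q>7$ a Fermat or Mersenne prime.
* (E3) $(A_p,p)$, where $p\ge7$, $p\ne11,23$, and $p$ is not of the form $(s^m-1)/(s-1)$ with $s$ a prime power.
* (E4) $(M_{23},23)$, $(J_1,19)$, $(J_3,3)$, $(J_4,29)$, $(J_4,43)$, $(Ly,37)$, $(Ly,67)$, $(Fi_{24}',29)$, $(\mathbb B,47)$, $(\mathbb M,59)$.
* (E5) The groups in the following table. Here $p$ is odd, $q$ has order $e$ modulo $p$, and a Sylow $p$-subgroup $P$ is cyclic. No proper subfield subgroup has $p'$-index, except possibly $L_2(2)$ or ${}^2B_2(2)$.

| Group | $e$ | Further conditions |
|---|---|---|
| $L_2(q)$ | 2 | $\lvert P\rvert>5$ if $q$ is odd |
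| $L_n(q)$ | $n$ | $n$ an odd prime, $q$ not a square, $\lvert P\rvert>2n+1$ |
| $U_n(q)$ | $2n$ | $n$ an odd prime, $\lvert P\rvert>2n+1$ |
| ${}^2B_2(q)$ | 4 | |
| ${}^2G_2(q)$ | 6 | |
| ${}^3D_4(q)$, ${}^2F_4(q)$ | 12 | |
| $E_8(q)$ | 15, 30 | $\lvert P\rvert>61$ |

In [GTT], case (i) refers to Table E of [BBGH]. The simple groups tabulated there are those with a weakly subnormal Sylow subgroup [BBGH, Corollary 4(i)]. Our (i) matches theirs through this property, rather than through an entry-by-entry comparison. So that no work is left to that table, we also derive List E from scratch. As in [GTT], only necessity is asserted.

The pair $(\mathbb M,59)$, absent from [GTT, Table 1], must be included: it was later discovered that $59{:}29$ is maximal in the Monster [DLPP].

### The previous proof and what is new

The only earlier proof I know is that of [GTT]. It reduces to almost simple groups by a lemma on Sylow normalizers and involution centralizers that depends on the classification of finite simple groups. It then quotes Corollaries 4 and 6 of Baumeister, Burness, Guralnick and Tong-Viet [BBGH]. That paper has about fifty pages. It builds on Aschbacher's work on overgroups of Sylow 2-subgroups, the maximal subgroup theory of the alternating, classical and exceptional groups, and theorems of Guralnick–Penttila–Praeger–Saxl and Guralnick–Saxl on linear groups.

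The present proof replaces all of this.

1. The reduction to almost simple groups is classification-free.
2. In cross characteristic, one observation does nearly all the work. Let $Q=O_p(M)$, where $M$ is the maximal overgroup of $R$. Unless $(p,q)=(2,3)$ or $(3,2)$, every nontrivial element of $Z(Q)$ in the socle is *regular*. This forces $p$ to be at least the Coxeter number, and almost always makes the Sylow subgroup cyclic.
3. In the infinite families we only exhibit subgroups. We never need to know that a list of overgroups is complete.

The use of the Zipper Lemma, and of commutators with an element moving a component, follows [GTT]. That paper also observes regularity for semisimple generators of cyclic weakly subnormal subgroups. Testing with subgroups of $p'$-index comes from [BBGH].

### Standard facts

We use the classification of finite simple groups, with their orders, automorphisms, multipliers and standard subgroups [GLS, At]. For groups over $\mathbb F_3$ we use the involution centralizers in [GLS, Table 4.5.1]. We also use the following facts, where $S$ is simple of Lie type over $\mathbb F_q$, of characteristic $r$.

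* **(F1)** (Borel–Tits; [GLS, 3.1.4].) If $S\le G\le\mathrm{Aut}(S)$ and $U\ne1$ is an $r$-subgroup of $S$, then $F^*(N_G(U))$ is an $r$-group.
* **(F2)** (Steinberg; [GLS, §§4.1–4.2].) For semisimple $y\in S$, the group $O^{r'}(C_S(y))$ is a central product of groups of Lie type over extensions of $\mathbb F_q$. It is trivial only if $y$ is regular, meaning that no root takes the value 1 on $y$. In a simply connected algebraic group, centralizers of semisimple elements are connected.
* **(F3)** ([GLS, 7.8.1 and §4.10].) If a Sylow $p$-subgroup $P$ of $S$ is abelian, then $N_S(P)$ is irreducible on $\Omega_1(P)$. If $P\neq1$ is cyclic, $p\nmid 2q$, and $q$ has order $e$ modulo $p$, then the cyclotomic factor $\Phi_e(q)$ occurs once in the order formula for $S$, and $|P|=\Phi_e(q)_p$.

## 2. Reduction to almost simple groups

By Wielandt's Zipper Lemma [Is, Theorem 2.9], a weakly subnormal subgroup lies in a unique maximal subgroup. Let $M$ be the one containing $R$, put $Q=O_p(M)$, and let $P\ge Q$ be a Sylow $p$-subgroup of $G$. Then $R\le Q\le P\le M=N_G(Q)$, and

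> every proper subgroup containing $R$ normalizes $Q$.

**Lemma 1.** *$Z=Z(G)$ is a $p'$-group containing $\Phi(G)$. Moreover $G=ER$, $E$ is perfect with centre $Z$, and $E/Z$ is the unique minimal normal subgroup of $G/Z$. Its order is divisible by $p$.*

*Proof.* Define $Z$ instead as the core of $M$, so that $\Phi(G)Z(G)\le Z$. We have $[Z,Q]\le Z\cap Q\le O_p(Z)=1$. Thus $C_G(Z)$ is normal and contains $R$. If it were proper it would lie in $Z$, giving $R=1$. So $Z=Z(G)$, and this is a $p'$-group.

Any normal subgroup $N\not\le Z$ satisfies $NR=G$. Take $N/Z$ minimal normal in $G/Z$. As $G$ is not $p$-solvable, $N/Z$ is nonabelian of order divisible by $p$. Hence also $N'R=G$, so $Z\le N'$ and $N=N'=O^p(G)$. Thus $N$ is unique and equals $F^*(G)$. ∎

The hypotheses pass to $G/Z$.

**Lemma 2.** *Suppose $Z=1$ and $E$ is not simple. Let $S$ be a simple factor of $E$. Then $p=2$, and a Sylow 2-subgroup of $A=N_G(S)/C_G(S)$ is maximal.*

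*Proof.* The image $P_1$ of $N_P(S)$ is Sylow in $A$, and $A=SP_1$. Let $P_1\le H<A$ and $X=H\cap S$. The product $Y$ of the $P$-conjugates of $X$ satisfies $1<Y<E$. So $Y$ is not normal in $G$, whence $YP\ne G$ and $X\le M$.

Choose $g\in Q$ with $S^g\ne S$. For $x\in X$, the element $x^{-1}x^g\in S\times S^g$ lies in $Q$, so $x$ is a $p$-element. Thus $H=P_1$, and $P_1$ is maximal. By Thompson's theorem [Th], a group with a nilpotent maximal subgroup of odd order is solvable. So $p=2$. ∎

Sections 3–5 prove the following.

**Proposition 3.** *The Theorem holds when $G$ is almost simple. If moreover $p=2$ and $M=P$, then $G\in\mathcal L$.*

*Proof of the Theorem.* A maximal Sylow subgroup of an almost simple group is weakly subnormal. So Lemma 2 and Proposition 3 show that $G/Z$ satisfies one of (i)–(ix). If it satisfies (i), or if $Z=1$, we are done.

Otherwise, the components are conjugate and $Z$ is central, so each component has centre $Z$. Hence $Z$ is a nontrivial $p'$-quotient of the Schur multiplier of a simple factor, and the automorphisms induced by $G$ act trivially on it. In (ii)–(ix), only $A_6$ and $L_3(4)$ have a multiplier that is not a $p$-group, and then $|Z|=3$. The graph automorphism $2_3$ of $L_3(4)$ inverts this centre, and so does $\mathrm{PGL}_2(9)$ in the case of $A_6$. This leaves (x). ∎

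## 3. Almost simple groups: first cases

From now on $G=SQ$ is almost simple with socle $S$. Put $D=Q\cap S$.

**Lemma 4.**

* (a) *If $X<S$ is $Q$-invariant, then $X\le M$ and $[X,Q]\le X\cap Q\le O_p(X)$.*
* (b) *$D\ne1$.*
* (c) *Suppose $H<S$ has $p'$-index and its $S$-class is $G$-invariant. Then, after conjugation, $H\le M$ and $1\ne D\le O_p(H)$.*

*Proof.* (a) If $XQ=G$, then $X$ is normal, so $X=1$ and $G=Q$, which is absurd. Hence $X\le M$, and $X$ and $Q$ normalize each other.

(b) If $D=1$, then $Q$ centralizes $M_0=M\cap S$, and $1<M_0<S$. Suppose $1\ne x\in M_0\cap M_0^g$ with $g\in S$. Then $Q^g\le C_G(x)\le M$, so $M^g=M$ and $g\in M_0$. Thus $M_0$ is a Frobenius complement in the simple group $S$, contradicting Frobenius's theorem.

(c) Since $G=SN_G(H)$, we may assume that $P$ normalizes $H$. Then $P\cap S\le H$, and (a) and (b) apply. ∎

**Conventions.** We regard $A_5$, $A_6$ and $A_8$ as groups of Lie type, and the Tits group as sporadic. We always read $L_3(2)$, $\mathrm{Sp}_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ as $L_2(7)$, $L_2(9)$, $U_3(3)$, $L_2(8)$. Subject to this, we take $S$ in characteristic $p$ whenever possible.

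### Alternating groups

Let $S=A_n$ with $n=7$ or $n\ge9$. If $Q$ is intransitive, it preserves a proper subset of size at least 5, since its orbits have $p$-power length. By Lemma 4(a) it centralizes the alternating group on that subset. So it fixes a point, and then it centralizes $A_{n-1}$ for the same reason. This is absurd.

Hence $Q$ is transitive and $n=p^a$. If $a>1$, then $Q$ lies in a subgroup $G\cap(S_{n/p}\wr S_p)$. The $p$-core of this subgroup is trivial, or intransitive when $n=9$, a contradiction. So $n=p$, $G=S$ and $Q=P$. Lemma 4(c), applied to $M_{11}$, $M_{23}$ and $L_m(s)$, gives (E3).

### Sporadic groups

For each pair $(S,p)$ outside (E4), the Appendix gives subgroups contradicting Lemma 4(c). In (E4) we have $G=S$ because $p$ is odd. Also $Q=P$: either $|P|=p$, or $S=J_3$ and $N_S(P)$ is maximal.

### Lie type in characteristic $p$

Let $U=P\cap S$ and $B=N_S(U)$. The group $P$ is transitive on the minimal parabolic subgroups above $B$. Otherwise $S$ would be generated by proper $P$-invariant parabolics, contrary to Lemma 4(a). So either $S$ has rank one, or $p=2$ and $S=L_3(q)$ or $\mathrm{Sp}_4(q)$ with $q\ge4$.

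It follows that $M\cap S=B$. So $U\le Q$, $Q=P$, and $P$ centralizes $B/U$. Up to conjugacy, $G=S\Gamma$ for a group $\Gamma$ of standard field and graph automorphisms, and $\Gamma$ centralizes the Cartan subgroup $H\cong B/U$.

In rank one, $H$ is identified with a subgroup of index at most 3 in $\mathbb F_q^\times$, or in $\mathbb F_{q^2}^\times$ for $U_3(q)$. This subgroup generates the field. So $\Gamma=1$, and (E1) holds.

In rank two, $\Gamma$ interchanges two subgroups of order at most $q-1$ that generate $H$. They must coincide, so $|H|\le q-1$, which forces $S=L_3(4)$. There the field automorphism inverts $H$ and the graph automorphism centralizes it. So $G=L_3(4).2_3$.

## 4. Lie type in characteristic $r\ne p$

Write $S=\mathbf G^F/Z_0$, with $\mathbf G$ simply connected of rank $\ell$ and Coxeter number $h$. Let $\mathbb F_q$ be the field of definition and put $d=|Z_0|$, so that $d\le h$. Fix $z\in D\cap Z(P)$ of order $p$. We write $L^+=L$ and $L^-=U$.

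**Lemma 5.** *$Q$ normalizes no nontrivial $r$-subgroup of $S$. Suppose $X<S$ is $Q$-invariant and is a central product of groups of Lie type in characteristic $r$. Then for each factor $K$, the pair $(K/Z(K),p)$ is one of*
$$(L_2(3),2),\quad (L_2(2),3),\quad (U_3(2),3),\quad({}^2B_2(2),5).$$

*Proof.* If $Q$ normalizes an $r$-subgroup $U\ne1$, then $Q\le O_p(N_G(U))=1$ by (F1), a contradiction.

Outside the listed cases, $O_p(K)\le Z(K)$. By coprime action, an element $u\in K$ of order $r$ then centralizes $O_p(X)$. By Lemma 4(a), $Q$ normalizes $\langle u\rangle\times O_p(X)$, and hence $\langle u\rangle$. This is a contradiction. ∎

**Lemma 6.** *If $(p,q)\ne(2,3),(3,2)$, then every nontrivial $y\in Z(Q)\cap S$ is regular, and $p\ge h$.*

*Proof.* Regularity follows from (F2) and Lemma 5, applied to $O^{r'}(C_S(y))$.

Evaluation at $z$ therefore gives a homomorphism from the root lattice to $\mathbb Z/p$ that kills no root. Lift it to a coweight $\lambda$. Using the affine Weyl group, arrange that $0<\langle\alpha,\lambda\rangle<p$ for all positive roots $\alpha$. The highest root has height $h-1$, so $h-1<p$. ∎

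In §§4.1–4.3 we assume $(p,q)\ne(2,3),(3,2)$. Then $d\le h\le p$. So either $p>d$, or $S=L_p^\epsilon(q)$ with $p\mid q-\epsilon$. The second alternative always holds if $p=2$.

### 4.1. The main case: $p>d$

Lift $z$ to an element of order $p$ in $\mathbf G^F$. Its centralizer is a maximal torus $\mathbf T$, and $T=C_S(z)=\mathbf T^F/Z_0$.

By Lemma 6, any root of $\mathbf T$ is injective on $Z(Q)\cap S$, so that group is cyclic. Hence $\langle z\rangle$ and $T$ are normal in $M$. Since $P\cap S\le T$, we get $P\cap S=O_p(T)\le Q$, and so $Q=P$. Now $N_S(P\cap S)\le M$ normalizes $\langle z\rangle$, so $P\cap S$ is cyclic by (F3). If $G=S$, we are in case (i), and §5 shows that (E5) holds.

Suppose $G\ne S$. As $p$ is odd, $p>d$ and $p\ge h$, we may assume that $P$ contains a field automorphism of order $p$. It is induced by a Steinberg endomorphism $F_0$ with $F_0^p=F$, and $F_0$ stabilizes $\mathbf T$.

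This automorphism centralizes $O_{p'}(T)$ by Lemma 4(a), and it centralizes $Z_0$ because $d<p$. It also centralizes a subgroup of index at most $p$ in the cyclic group $O_p(T)$. Let $\lambda_1,\dots,\lambda_\ell$ be the eigenvalues of $F_0$ on the character lattice of $\mathbf T$, and let $s$ be their common absolute value. Then
$$p\ \ge\ |\mathbf T^F:\mathbf T^{F_0}|\ =\ \prod_{i=1}^{\ell}\frac{|\lambda_i^p-1|}{|\lambda_i-1|}\ \ge\ \Big(\frac{s^p-1}{s+1}\Big)^{\ell}.$$

If $s\ge2$, this forces $(p,s,\ell)=(3,2,1)$, so $G=L_2(8).3$. If $s<2$, then $S$ is a Suzuki or Ree group, $s\in\{\sqrt2,\sqrt3\}$ and $\ell\ge2$. The inequality gives $p\le5$, and then $p\ge h$ gives $G={}^2B_2(32).5$.

### 4.2. $S=L_p^\epsilon(q)$ with $p$ odd and $p\mid q-\epsilon$

Here $q\ge4$. We may assume that $P$ lies in the stabilizer $N$ of the set of $p$ coordinate points, taken orthogonal if $\epsilon=-$. On these points $Q$ induces a normal $p$-subgroup of $S_p$. This subgroup is nontrivial, since by Lemma 5 $Q$ cannot normalize $\mathrm{SL}^\epsilon_{p-1}(q)$. So $p=3$ and $Q$ is transitive.

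If $a\neq 1$ has $3'$-order dividing $q-\epsilon$, then $Q$ centralizes the image of $\mathrm{diag}(a,a,a^{-2})$ by Lemma 4(a). This contradicts transitivity. So $q-\epsilon$ is a power of 3, and $S=L_3(4)$ or $U_3(8)$.

For $L_3(4)$, the subgroup $G\cap\mathrm{PGU}_3(2)$ has $3'$-index and its 3-core lies in $S$. So $G=S$, and $A_6$ contradicts Lemma 4(c).

For $U_3(8)$ we get (iii) if $G\ne S$. If $G=S$, then $N=(9\times3).S_3$ is maximal [At], so $Q=P$ and (E2) holds.

### 4.3. $S=L_2(q)$ with $p=2$

Here $q\ge7$. Let $q\equiv\epsilon\pmod4$, and let $T$ be the cyclic subgroup of order $(q-\epsilon)/2$ containing $z$. By Lemma 4(a), $Q$ centralizes the odd part $T_0$ of $T$.

**Case $T_0=1$.** Then $q$ is 9 or a Fermat or Mersenne prime. Each of $L_2(7)$, $A_6$ and $S_6$ is generated by two proper overgroups of $P$. So $G\in\mathcal L$, and (iv) or (v) holds if $G\ne S$. If $G=S$, then $P$ is dihedral of order at least 16, so $\langle z\rangle$ is characteristic in its normal subgroup $Q$. Hence $M=C_S(z)=P$, and (E2) holds.

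**Case $T_0\ne1$, $\epsilon=-1$.** Then $G\le\mathrm{PGL}_2(q)$, and $R\le C_G(T_0)$ is cyclic of order dividing $q+1$. If $|R|=2$, every $\langle R,R^g\rangle$ is dihedral and so lies in $M$, which is absurd. If $|R|=4$, then $R$ is a non-subnormal subgroup of some $S_4<G$. Thus $|R|\ge8$ and $r\equiv q\equiv-1\pmod8$. Since $L_2(r)$ has odd index, Lemma 4(c) gives $q=r$. This is (vii).

**Case $T_0\ne1$, $\epsilon=1$.** Take the fixed points of $T$ on the projective line to be $0$ and $\infty$. Each element of $Q$ has the form $\zeta\mapsto a\,\sigma(\zeta)^{\pm1}$, where $\sigma$ is a field automorphism of 2-power order. It acts on $T_0\le\mathbb F_q^\times$ by $t\mapsto\sigma(t)^{\pm1}$.

By Lemma 5, $Q$ fixes no point, so the minus sign occurs. The corresponding $\sigma$ inverts $T_0$, and hence $q=s^2$ is a square. If $\sigma^2\ne1$, then $T_0\le\mathbb F_s^\times$ and $s\equiv1\pmod4$. This is impossible, because the odd number $(s+1)/2$ would divide $|T_0|$.

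So $\sigma$ is the involution $\phi:t\mapsto t^s$, and $|T_0|$ divides $s+1$. Thus $s-1$ is a power of 2, and $s\ne3$. Since $\phi$ inverts $T_0$, field automorphisms of 2-power order act faithfully on $T_0$. Therefore $G\le\mathrm{PGL}_2(q)\langle\phi\rangle$, while $G\not\le\mathrm{PGL}_2(q)$. Finally $G\ne S\langle\phi\rangle$, by Lemma 4(c) applied to $C_S(\phi)=\mathrm{PGL}_2(s)$. This leaves (vi).

### 4.4. $(p,q)=(2,3)$

By Lemma 5, all factors of $X=O^{3'}(C_S(z))$ have type $A_1(3)$. Our conventions read $\mathrm{PSp}_4(3)$ as $U_4(2)$. So, by [GLS, Table 4.5.1], $S$ is one of
$$L_3(3),\quad U_3(3),\quad G_2(3),\quad P\Omega_6^\pm(3),\quad \Omega_7(3),\quad P\Omega_8^+(3).$$
In each case $X$ has a factor $K\cong\mathrm{SL}_2(3)$. In the orthogonal cases, two such factors form $\Omega(V_1)$ for a 4-dimensional subspace $V_1$ of plus type in the natural module $V$.

If $S=L_3(3)$, a parabolic subgroup has odd index. So $G\ne S$ by Lemma 5, and (viii) holds. We exclude the other groups.

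By Lemma 4(a), $Q$ normalizes $K=O^2(KO_2(X))$ and centralizes $K/O_2(K)$. So it induces inner automorphisms on $K$, and by Lemma 5 these are not all trivial. Therefore
$$Q_8\cong O_2(K)=[K,Q]\le D,\qquad Q=O_2(K)\,C_Q(K).$$
It suffices to find $H$ as in Lemma 4(c) with $O_2(H)$ abelian.

* For $U_3(3)$, take $H=4^2{:}S_3$.
* For $G_2(3)$, an outer automorphism centralizing $z$ would interchange the long and short factors of $X$. So $G=S$, and we take $H=2^3\cdot L_3(2)$.
* In the orthogonal cases we may assume, after a triality if necessary, that $G$ is induced by similarities of $V$. A similarity centralizing $\Omega(V_1)$ acts as $\pm1$ on $V_1$, so it is an isometry. Hence $G\le PO(V)$. Now $O(V)$ has a monomial subgroup of odd index: $2\times(2\wr S_5)$ in $O_6^+(3)$, and $2\wr S_{\dim V}$ otherwise. Take the corresponding subgroup of $S$.

### 4.5. $(p,q)=(3,2)$

Suppose $S$ is $L_n(2)$, $E_6(2)$, or $\Omega_{2n}^\epsilon(2)$ with $\epsilon\ne(-1)^n$. Then $G=S$, and the subgroups $\mathrm{Sp}_{2\lfloor n/2\rfloor}(2)$, $F_4(2)$ and $\mathrm{Sp}_{2n-2}(2)$ respectively contradict Lemma 4(c).

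Suppose $S={}^3D_4(2)$. By [At] and Lemma 4(c), $M\cap S=3^{1+2}.2S_4$. So $D=O_3(\mathrm{SU}_3(2))$ and $C_S(D)=Z(D)$. Moreover $D$ lies in $C_S(\tau)=G_2(2)$ for an outer automorphism $\tau$ of order 3. As $C_G(D)$ is a normal 3-subgroup of $M$, we have $Q=D$ or $Q=D\langle\tau\rangle$. Thus $Q$ normalizes $G_2(2)$, contrary to Lemma 5.

The remaining groups are $U_n(2)$ with $n\ge5$, $\mathrm{Sp}_{2n}(2)$ with $n\ge3$, the other orthogonal groups, $F_4(2)$, ${}^2E_6(2)$, $E_7(2)$ and $E_8(2)$. For each, the adjoint group has a maximal torus $T\cong3^\ell$ whose normalizer $T.W$ has $3'$-index, where $W$ is the full Weyl group. So we may assume $P\le N_G(T)$.

The quotient $N_G(T)/(T\cap G)$ is $W$, or possibly $W.3\le W(F_4)$ in type $D_4$. Its 3-core is trivial, so $Q\le T$. But $T$ normalizes a proper subsystem subgroup $\mathrm{SU}_4(2)$, or $\mathrm{Sp}_4(2)$ in the symplectic case. This contradicts Lemma 5.

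In every surviving case with $p=2$, except the first case of §4.3, we found a nontrivial element of odd order in $M$. It lay in $B$, $T_0$ or $K$. This proves the last sentence of Proposition 3.

## 5. The list (E5)

It remains to name the groups of §4.1 with $G=S$ and $Q=P$ cyclic. By (F3), $\Phi_e(q)$ occurs once in the order formula and accounts for all of $|P|$. By Lemma 5, it occurs in the order of no proper parabolic subgroup, and of no proper subgroup of Lie type in characteristic $r$ other than $L_2(2)$ or ${}^2B_2(2)$.

Compare orders with the following standard subgroups, given up to isogeny. For the exceptional groups, see [GLS, LSS].

| $S$ | Subgroups | What remains |
|---|---|---|
| $L_n(q)$ | point stabilizer; $\mathrm{SL}_{n/b}(q^b)$, $1<b<n$ | $e=n$ prime |
| $U_n(q)$, $n$ odd | $\mathrm{SU}_{n-1}(q)$; $\mathrm{SU}_{n/b}(q^b)$, $1<b<n$ | $e=2n$, $n$ prime |
| $U_{2n}(q)$ | $\mathrm{SU}_{2n-1}(q)$, $\mathrm{SL}_n(q^2)$ | nothing |
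| $\mathrm{PSp}_{2n}(q)$ | $\mathrm{Sp}_{2n-2}(q)$, $\mathrm{SL}_2(q^n)$ | nothing |
| $\Omega_{2n+1}(q)$ | $\Omega^\pm_{2n}(q)$ | nothing |
| $P\Omega^+_{2n}(q)$ | $\Omega_{2n-1}(q)$, $\mathrm{SL}_n(q)$ | nothing |
| $P\Omega^-_{2n}(q)$ | $\Omega_{2n-1}(q)$; $\mathrm{SU}_n(q)$ ($n$ odd) or $\Omega_n^-(q^2)$ ($n$ even) | nothing |
| ${}^2B_2(q)$ | Borel subgroup | $e=4$ |
| ${}^2G_2(q)$ | $L_2(q)$ | $e=6$ |
| ${}^3D_4(q)$ | none needed | $e=12$ |
| ${}^2F_4(q)$ | $\mathrm{SU}_3(q)$ | $e=12$ |
| $G_2(q)$ | $\mathrm{SL}_3^\pm(q)$ | nothing |
| $F_4(q)$ | $\Omega_9(q)$, ${}^3D_4(q)$ | nothing |
| $E_6^\epsilon(q)$ | $F_4(q)$, $\Omega_{10}^\epsilon(q)$, $L_3^\epsilon(q^3)$ | nothing |
| $E_7(q)$ | $E_6^\pm(q)$, $L_8^\pm(q)$ | nothing |
| $E_8(q)$ | $E_7(q)$, $U_5(q^2)$, $U_3(q^4)$ | $e=15,30$ |

The subfield condition in (E5) is also immediate from Lemma 5. For odd $n$ and $S=L_n(s^2)$, one of $L_n^\pm(s)$ has $p'$-index, so square $q$ is excluded.

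If a bound on $|P|$ in (E5) fails, one of the following subgroups contradicts Lemma 4(c).

**$L_2(q)$, $q$ odd, $|P|=3$ or $5$.** Take $A_4$ or $A_5$ respectively.

**$L_n^\epsilon(q)$, $n$ odd, $|P|=p=2n+1$.** Take $L_2(p)$ in a Weil representation of degree $n$. This is absolutely irreducible, and its only irrational character values are $(-1\pm\sqrt{-p})/2$. If $e=n$, then $q$ is a square modulo $p$, and the representation is defined over $\mathbb F_q$. If $e=2n$, its $q$-twist is its dual, so it is unitary.

**$E_8(q)$, $|P|=31$.** Here $q$ is odd, since 2 has order 5 modulo 31. Take the subgroup $2^{5+10}.\mathrm{SL}_5(2)$, which exists for all odd $q$ [CLSS].

**$E_8(q)$, $|P|=61$.** Take $H=L_2(61)$. By [CGL], $E_8(\mathbb C)$ has exactly one class of subgroups isomorphic to $H$. We pass to $E_8(q)$ by descent and reduction, a method due to Serre (cf. [Se]).

Let $\rho$ be an embedding of $H$ in characteristic zero, and let $u\in H$ have order 61. The normalizer of $\langle u\rangle$ yields a Weyl group element with an eigenvalue of order 30, hence with characteristic polynomial $\Phi_{30}$. Since $\Phi_{30}$ is irreducible, $\rho(u)$ is regular. Since $\Phi_{30}(1)=1$, the centralizer of $\rho(H)$ is trivial. No Weyl group element has an eigenvalue of order 60, so $\rho(u)$ is not conjugate to its nonsquare powers. The outer automorphism of $H$ sends $u$ to such a power, so the class of $\rho(u)$ determines the class of $\rho$.

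Let $K/\mathbb Q_r$ be unramified with residue field $\mathbb F_q$. As $q$ is a square modulo 61, the absolute Galois group of $K$ fixes the class of $\rho(u)$, and hence that of $\rho$. Since $H^1(K,E_8)=1$ [Kn], a conjugate of $\rho(H)$ lies in $E_8(K)$. It then lies in a parahoric subgroup. Such a subgroup has a normal pro-$r$ subgroup whose quotient is a maximal rank subgroup of $E_8(q)$ [Ti]. So $H$ embeds in $E_8(q)$.

This completes the proof of Proposition 3 and of the Theorem. ∎

## Appendix: the sporadic groups

The subgroups below are taken from [At, Wi, DLPP]. Each has $p'$-index for the primes shown in brackets, and for $p=2$ its class is invariant under $\mathrm{Aut}(S)$.

A single subgroup has trivial $p$-core. In a pair $H$ & $K$, the subgroup $H$ is maximal and contains no conjugate of $K$. Either situation contradicts Lemma 4(c).

| $S$ | Subgroups [primes] |
|---|---|
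| $M_{11}$ | $M_{10}$ [2,3,5]; $L_2(11)$ [11] |
| $M_{12}$ | $2^{1+4}.S_3$ & $4^2.D_{12}$ [2]; two classes of $3^2.2S_4$ [3]; $M_{11}$ [5,11] |
| $M_{22}$ | $2^4.A_6$ & $2^4.S_5$ [2]; $A_7$ [3,5,7]; $L_2(11)$ [11] |
| $M_{23}$ | $M_{22}$ [2,3,5,7,11] |
| $M_{24}$ | $2^4.A_8$ & $2^6.3S_6$ [2]; $M_{12}$ [3]; $M_{23}$ [5,7,11,23] |
| $J_1$ | $2^3.7.3$ & $2\times A_5$ [2]; $L_2(11)$ [3,5,11]; $2^3.7.3$ [7] |
| $J_2$ | $2^{1+4}.A_5$ & $2^{2+4}.(3\times S_3)$ [2]; $U_3(3)$ [3,7]; $A_5\times D_{10}$ & $5^2.D_{12}$ [5] |
| $J_3$ | $2^{1+4}.A_5$ & $2^{2+4}.(3\times S_3)$ [2]; $L_2(16)$ [5,17]; $L_2(19)$ [19] |
| $J_4$ | $2^{11}.M_{24}$ & $2^{1+12}.3M_{22}.2$ [2]; $M_{24}$ [3,5,7,23]; $U_3(11)$ [11,37]; $L_2(32)$ [31] |
| $HS$ | $4^3.L_3(2)$ & $4.2^4.S_5$ [2]; $M_{22}$ [3,7,11]; $U_3(5)$ [5] |
| $McL$ | $U_4(3)$ [2,3,7]; $U_3(5)$ [5]; $M_{11}$ [11] |
| $Suz$ | $2^{1+6}.U_4(2)$ & $2^{4+6}.3A_6$ [2]; $3.U_4(3).2$ & $3^5.M_{11}$ [3]; $G_2(4)$ [5,7,13]; $U_5(2)$ [11] |
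| $Co_3$ | $2.\mathrm{Sp}_6(2)$ & $2^4.A_8$ [2]; $3^5.(2\times M_{11})$ & $3^{1+4}.4S_6$ [3]; $McL$ [5,7,11]; $M_{23}$ [23] |
| $Co_2$ | $2^{10}.M_{22}.2$ & $2^{1+8}.\mathrm{Sp}_6(2)$ [2]; $McL$ [3,5,7,11]; $M_{23}$ [23] |
| $Co_1$ | $2^{11}.M_{24}$ & $2^{1+8}.\Omega_8^+(2)$ [2]; $3^6.2M_{12}$ & $3^{1+4}.\mathrm{Sp}_4(3).2$ [3]; $5^{1+2}.\mathrm{GL}_2(5)$ & $5^3.(4\times A_5).2$ [5]; $A_7\times L_2(7)$ [7]; $Co_2$ [11,23]; $3.Suz$ [13] |
| $He$ | $2^{1+6}.L_3(2)$ & $2^{4+4}.(S_3\times S_3)$ [2]; $2^6.3S_6$ [3]; $\mathrm{Sp}_4(4)$ [5,17]; $7^2.\mathrm{SL}_2(7)$ & $7^{1+2}.(S_3\times3)$ [7] |
| $HN$ | $2^{1+8}.(A_5\times A_5).2$ & $2^{3+2+6}.(3\times L_3(2))$ [2]; $3^{1+4}.4A_5$ & $3^4.2(A_4\times A_4).4$ [3]; $5^{1+4}.2^{1+4}.5.4$ & $5^{2+1+2}.4A_5$ [5]; $A_{12}$ [7,11]; $U_3(8)$ [19] |
| $Th$ | $2^5.L_5(2)$ & $2^{1+8}.A_9$ [2]; two classes of $[3^9].2S_4$ [3]; $5^{1+2}.4S_4$ & $5^2.\mathrm{GL}_2(5)$ [5]; ${}^3D_4(2)$ [7,13]; $U_3(8)$ [19]; $2^5.L_5(2)$ [31] |
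| $Fi_{22}$ | $2^{10}.M_{22}$ & $(2\times2^{1+8}).U_4(2).2$ [2]; $\Omega_7(3)$ [3,7,13]; $\Omega_8^+(2)$ [5]; $M_{12}$ [11] |
| $Fi_{23}$ | $2.Fi_{22}$ & $2^{11}.M_{23}$ [2]; $P\Omega_8^+(3).S_3$ [3,5,7,13]; $2^{11}.M_{23}$ [11,23]; $\mathrm{Sp}_8(2)$ [17] |
| $Fi_{24}'$ | $2^{11}.M_{24}$ & $2^{1+12}.3U_4(3).2$ [2]; $3^7.\Omega_7(3)$ & $3^{1+10}.U_5(2).2$ [3]; $Fi_{23}$ [5,11,13,17,23]; $He$ [7] |
| $Ly$ | $3.McL.2$ [2,11]; $3.McL.2$ & $3^5.(2\times M_{11})$ [3]; $G_2(5)$ [5,7,31] |
| $Ru$ | $2^{3+8}.L_3(2)$ & $2^{1+4+6}.S_5$ [2]; ${}^2F_4(2)$ [3,13]; $U_3(5)$ [5,7]; $L_2(29)$ [29] |
| $O'N$ | $4.L_3(4).2$ & $4^3.L_3(2)$ [2]; $3^4.2^{1+4}.D_{10}$ & $(3^2{:}4\times A_6).2$ [3]; $J_1$ [5,11]; $L_3(7)$ [7,19]; $L_2(31)$ [31] |
| $\mathbb B$ | $2^{1+22}.Co_2$ & $2^{9+16}.\mathrm{Sp}_8(2)$ [2]; $Fi_{23}$ [3,11,13,17,23]; $HN$ [5,19]; $Th$ [7,31] |
| $\mathbb M$ | $2^{1+24}.Co_1$ & $2^{10+16}.\Omega_{10}^+(2)$ [2]; $3^{1+12}.2Suz.2$ & $3^{2+5+10}.(M_{11}\times2S_4)$ [3]; $5^{1+6}.2J_2.4$ & $5^{3+3}.(2\times L_3(5))$ [5]; $7^{1+4}.(3\times2S_7)$ & $7^{2+1+2}.\mathrm{GL}_2(7)$ [7]; $L_2(11)\times M_{12}$ [11]; $13^{1+2}.(3\times4S_4)$ & $13^2.\mathrm{SL}_2(13).4$ [13]; $2.\mathbb B$ [17,19,23,31,47]; $L_2(p)$ [29,41,71] |
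| ${}^2F_4(2)'$ | $[2^9].5.4$ & $[2^{10}].S_3$ [2]; $L_3(3)$ [3,13]; $L_2(25)$ [5] |
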